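\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{THEOREM}
\newtheorem{lem}{LEMMA}[section]
\theoremstyle{definition}
\newtheorem{rem}{REMARK}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\as}{\sqrt{\alpha}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of enhanced binding]
{A short proof of enhanced binding for a spinless particle in
non-relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Catto, Exner and Hainzl
that the quantized radiation field lowers the binding threshold of a
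short-range attractive potential. The trial state is a coherent
displacement of an approximate minimizer of the self-energy. The proof
needs no regularity of the potential and gives an explicit bound on the
shift of the threshold for every value of the fine structure constant.
\end{abstract}

\maketitle

\section{INTRODUCTION AND MAIN RESULTS}

\noindent The potentials in this note satisfy (i) $V\in L^\infty(\R^3)$,
$V\le0$, $V\not\equiv0$, and (ii) $V\in L^{3/2}(\R^3)$. For such a
potential there is a coupling-constant threshold
$\lambda_0\in(0,\infty)$: with $p=-\ii\nabla$, the operator
$p^2+\lambda V$ is non-negative for $0\le\lambda\le\lambda_0$ and has a
negative eigenvalue for $\lambda>\lambda_0$.

A spinless particle which also interacts with the radiation field is
described by the \emph{Pauli--Fierz operator}
\[
H_\alpha^{\lambda V}=\big(p+\as\,A(x)\big)^2+\Hf+\lambda V
\qquad\text{on } L^2(\R^3)\otimes\F .
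\]
It is self-adjoint on $\D(p^2)\cap\D(\Hf)$ for all $\alpha>0$ \cite{Hi}.
We write $E(\alpha,\lambda V)$ for the bottom of its spectrum, so that
$E(\alpha,0)$ is the self-energy. Binding is \emph{enhanced} if
$E(\alpha,\lambda V)$ is an eigenvalue for some $\lambda<\lambda_0$.

\vskip6pt
Hiroshima and Spohn \cite{HiSp} proved this effect in the dipole
approximation, and Hainzl, Vougalter and Vugalter \cite{HVV} proved it
for the full model at small $\alpha$. Catto, Exner and Hainzl \cite{CEH}
showed that the threshold moves by an amount at least of order $\alpha$.
Besides (i) and (ii) they assume either (iii) $V<0$ and
$|\Delta V|\le C|V|$, or (iii') $V$ has compact support and
$\Delta V\in L^1$. Their proof uses the expansion of the self-energy up
to $\mathcal O(\alpha^3)$ and the behaviour of the lowest Schr\"odinger
eigenvalue near $\lambda_0$.

Chen, Vougalter and Vugalter \cite{CVV} found a short variational
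argument for radial potentials. It takes as input the existence of a
ground state of the free system at zero total momentum, a hard infrared
theorem \cite{Ch,HaSi}, and the convergence of eigenfunctions to a
zero-energy resonance. Barbaroux, Linde and Vugalter \cite{BLV} used the
same ground state to obtain a shift of order $\alpha$ for more general
potentials. K\"onenberg and Matte \cite{KM} replaced it by minimizing
sequences and proved enhanced binding for all $\alpha$ and all cutoffs.
They need higher-order estimates, uniform along these sequences, and
again an analysis of threshold states.

\vskip6pt
Our aim is a proof which needs none of these tools. We dress an
approximate minimizer of the self-energy with a momentum-dependent Weyl
operator of strength $t$. The kinetic energy, which is computed exactly,
drops by an amount linear in $t$. The loss of potential energy is
quadratic in $t$, by the Schr\"odinger equation. As in the works on the
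full model just cited, the existence of a ground state then follows from
the criterion of Griesemer, Lieb and Loss \cite{GLL}.

\vskip6pt
The units and the ultraviolet cutoff $\Lambda=1$ are those of \cite{CEH}.
Thus $\F$ is the symmetric Fock space over
$\h=L^2(\R^3\times\{1,2\})$, with vacuum $\Omega$, and
$\Hf=\mathrm d\Gamma(|k|)$, $\Pf=\mathrm d\Gamma(k)$. With
$\Phi(h)=a(h)+a^*(h)$ for $h\in\h$, the vector potential is
\[
A(x)=\Phi(\ee^{-\ii k\cdot x}G),\qquad
G(k,s)=\frac{\mathbf 1_{\{|k|\le1\}}}{2\pi|k|^{1/2}}\,\varepsilon^s(k),
\]
where $k/|k|$, $\varepsilon^1(k)$, $\varepsilon^2(k)$ is an orthonormal
basis of $\R^3$. Hence $k\cdot G=0$, and
$\sum_s\varepsilon^s_i\varepsilon^s_j=\delta_{ij}-k_ik_j/|k|^2$ gives
\begin{equation}\label{G}
(G_i;G_j)=\frac{\delta_{ij}}{3\pi},\qquad
(G_i;|k|^{-1}G_j)=\frac{2\delta_{ij}}{3\pi},\qquad
(G_i;k\,G_j)=0 .
\end{equation}

We use two symmetries of the free system. The first is rotation
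invariance,
\begin{equation}\label{rot}
E(\alpha,\lambda V\circ R^{-1})=E(\alpha,\lambda V),\qquad R\in SO(3).
\end{equation}
To see it, identify $h\in\h$ with the transverse vector field
$u=\sum_sh(\cdot,s)\varepsilon^s$. The unitary map
$u\mapsto Ru(R^{-1}\cdot)$ commutes with $|k|$ and, for $q\in\R^3$, sends
$\ee^{-\ii k\cdot x}q\cdot G$ to $\ee^{-\ii k\cdot Rx}(Rq)\cdot G$. Its
second quantization, combined with the rotation of $x$, therefore leaves
$H^0_\alpha$ invariant.

The second is translation invariance. The unitary operator
$U=\ee^{\ii\Pf\cdot x}$ turns $p+\as A(x)$ into $p-\Pf+\as A(0)$ and
commutes with $\Hf$ and $V$. Since $|\Pf|\le\Hf$, it maps the form core
$\Q=\D(|p|)\cap\D(\Hf)$ onto itself. For $P\in\R^3$ and $\xi\in\D(\Hf)$
put
\[
\E(P,\xi)=\big\|(P-\Pf+\as A(0))\xi\big\|^2+(\xi;\Hf\xi).
\]
If a hat denotes the unitary Fourier transform in $x$, then
\begin{equation}\label{var}
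E(\alpha,\lambda V)=\inf_{\Psi\in\Q,\ \|\Psi\|=1}
\Big\{\int_{\R^3}\E\big(P,\hat\Psi(P)\big)\dd P
-\lambda(\Psi;|V|\Psi)\Big\}.
\end{equation}

\begin{thm}\label{mth}
Let $V$ satisfy {\rm(i)} and {\rm(ii)}, let $\alpha>0$, and set
\begin{equation}\label{g}
g(\alpha)=\frac{4}{9\pi}\,
\frac{\alpha}{(1+\alpha)(1+\lambda_0\|V\|_\infty)}\in(0,1).
\end{equation}
Then for all $\lambda\in\big(\lambda_0(1-g(\alpha)),\lambda_0\big]$,
\begin{equation}\label{bind}
E(\alpha,\lambda V)<E(\alpha,0).
\end{equation}
If $V$ also vanishes at infinity, in particular if {\rm(iii)} or
{\rm(iii')} holds, then $E(\alpha,\lambda V)$ is an eigenvalue of
$H_\alpha^{\lambda V}$ for these $\lambda$.
\end{thm}

\begin{rem}
This contains Theorem~1 of \cite{CEH}, together with the statement in
Remark~2 there that $g(\alpha)$ can be taken of order $\alpha$. We have
not optimized the constant in \eqref{g}. Another value of $\Lambda$ would
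change only the constants in the proof. The qualitative result for all
$\alpha$ is due to \cite{KM}, where spin and more general potentials are
treated.
\end{rem}

\begin{rem}
Several ideas below have earlier sources. The momentum-dependent dressing
goes back to Pauli and Fierz \cite{PF}, and it underlies \cite{HiSp}.
Measuring the energy against the unknown self-energy is the approach of
\cite{GLL,CVV}. Minimizing sequences and rotation invariance are used in
\cite{KM}, and bounds on $\Delta\psi$ in terms of $\nabla\psi$ for the
Schr\"odinger eigenfunction appear in \cite{CVV,BLV}. Superpositions of
fiber states like \eqref{trial} occur in \cite{LS}. Closest to
Lemma~\ref{kin} is the work of Futakuchi \cite[Part~I]{Fu}, who bounds
the effective mass by applying a Weyl operator to the zero-momentum
ground state and using transversality; no external potential is present
there. What we add is that the dressing applies to any state of low
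energy, and that its cost in potential energy has the simple bound of
Lemma~\ref{pot}.
\end{rem}

\section{PROOF OF THEOREM 1}

\noindent For one particle without spin coupling, Theorem~2.1 of
\cite{GLL} contains the following statement: \emph{if $\alpha>0$, the
potential $\lambda V$ is bounded and vanishes at infinity, and
\eqref{bind} holds, then $E(\alpha,\lambda V)$ is an eigenvalue.} Under
(iii') the potential clearly vanishes at infinity. Under (iii) it does so
because $V\in L^{3/2}\cap L^\infty\subset L^2$ and $\Delta V\in L^2$,
whence $V\in H^2(\R^3)$. It remains to prove \eqref{bind}.

Call a pair $(P,\xi)\in\R^3\times\D(\Hf)$ \emph{admissible} if
$\|\xi\|=1$ and $\E(P,\xi)\le\alpha/\pi$. The pair $(0,\Omega)$ is
admissible by \eqref{G}. The infimum $\Sigma$ of $\E$ over admissible
pairs is therefore also its infimum over all pairs with $\|\xi\|=1$, and
\eqref{var} with $\lambda=0$ shows that
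\begin{equation}\label{Sigma}
\Sigma\le E(\alpha,0).
\end{equation}

Fix $\lambda$ as in the theorem, and choose $\mu$ with
$\lambda_0<\mu<\lambda/(1-g(\alpha))$. Since $\mu>\lambda_0$, there are
$\eta>0$ and a normalized $\psi\in H^2(\R^3)$ such that
\begin{equation}\label{schr}
(p^2+\eta)\psi=\mu|V|\psi .
\end{equation}
We put
\[
S=\mu(\psi;|V|\psi)=\int(q^2+\eta)|\hat\psi(q)|^2\dd q>0,
\qquad c=\frac{1+\alpha}{\pi}.
\]
Given $t>0$ and an admissible pair $(P,\xi)$, we define the trial state
$\Psi$ by
\begin{equation}\label{trial}
\hat\Psi(P+q)=\hat\psi(q)\,W_q\,\xi,\qquad
W_q=\ee^{\,t(a(f_q)-a^*(f_q))},\qquad f_q=q\cdot G .
\end{equation}
The Weyl operator $W_q$ is unitary, preserves $\D(\Hf)$, and shifts
$a(k,s)$ to $W_q^*a(k,s)W_q=a(k,s)-tf_q(k,s)$. In view of \eqref{G}, we
have on $\D(\Hf)$
\begin{equation}\label{weyl}
\begin{split}
W_q^*A(0)W_q&=A(0)-\tfrac{2t}{3\pi}\,q,\\
W_q^*\Pf W_q&=\Pf-t\,\Phi(kf_q),\\
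W_q^*\Hf W_q&=\Hf-t\,\Phi(|k|f_q)+t^2(f_q;|k|f_q).
\end{split}
\end{equation}
The last line gives $\|\Hf W_q\xi\|\le\mathrm{const}\,(1+q^2)$. As
$\psi\in H^2$, the state $\Psi$ belongs to $\Q$, and $\|\Psi\|=1$.

The first lemma gives the gain in kinetic energy. We write $\mathrm dR$
for the normalized Haar measure on $SO(3)$.

\begin{lem}\label{kin}
For every $q\in\R^3$,
\begin{gather}
\|W_q\xi-\xi\|^2\le c\,t^2q^2,\label{overlap}\\
\int\E(P+Rq,W_{Rq}\,\xi)\dd R\le\E(P,\xi)
+\Big(1-\frac{4\as}{3\pi}\,t+c\,t^2\Big)q^2 .\label{gain}
\end{gather}
\end{lem}

\begin{proof}
Admissibility implies $(\xi;\Hf\xi)\le\alpha/\pi$. The standard relations
$\|a(h)\xi\|^2\le\||k|^{-1/2}h\|^2(\xi;\Hf\xi)$ and
$\|a^*(h)\xi\|^2=\|a(h)\xi\|^2+\|h\|^2$ then yield
\[
\|(a(h)\pm a^*(h))\xi\|^2\le\frac{4\alpha}{\pi}\,\||k|^{-1/2}h\|^2+2\|h\|^2 .
\]
By \eqref{G}, and since $|k|\le1$ on the support of $G$, both
$\|(a(f_q)-a^*(f_q))\xi\|^2$ and
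$\|\Phi(kf_q)\xi\|^2=\sum_j\|\Phi(k_jf_q)\xi\|^2$ are at most $b\,q^2$,
where
\[
b=\frac{8\alpha}{3\pi^2}+\frac{2}{3\pi}\le c .
\]
This proves \eqref{overlap}, because
$\|W_q\xi-\xi\|\le t\|(a(f_q)-a^*(f_q))\xi\|$ by the spectral theorem.

Next let $\kappa=2t\as/(3\pi)$ and $v=P-\Pf+\as A(0)$. By \eqref{weyl},
\[
W_q^*(v+q)W_q=v+(1-\kappa)q+t\,\Phi(kf_q).
\]
Since $f_q$ is linear in $q$, expanding the square gives
\begin{multline*}
\E(P+q,W_q\xi)=\E(P,\xi)+\ell(q)
+2t(1-\kappa)\sum_{i,j}q_iq_j\,\big(\xi;\Phi(k_iG_j)\xi\big)\\
+(1-\kappa)^2q^2+t^2\|\Phi(kf_q)\xi\|^2+t^2(f_q;|k|f_q),
\end{multline*}
where $\ell$ is linear in $q$. Replace $q$ by $Rq$ and average over $R$.
The average of $\ell$ is zero. That of $q_iq_j$ is $\delta_{ij}q^2/3$, so
the sum over $i,j$ becomes a multiple of $(\xi;\Phi(k\cdot G)\xi)$, which
is zero as well. Finally, $(f_q;|k|f_q)\le q^2/(3\pi)$, so the last three
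terms add up to at most $q^2$ times
\[
(1-\kappa)^2+t^2\Big(b+\frac1{3\pi}\Big)
=1-\frac{4\as}{3\pi}\,t+\Big(\frac1\pi+\frac{28\alpha}{9\pi^2}\Big)t^2 .
\]
As $28/9<\pi$, this proves \eqref{gain}.
\end{proof}

The second lemma shows that the potential energy suffers no loss of first
order in $t$.

\begin{lem}\label{pot}
The state \eqref{trial} satisfies
\[
\mu(\Psi;|V|\Psi)\ge S\,\big(1-c\,t^2\mu\|V\|_\infty\big).
\]
\end{lem}

\begin{proof}
Let $\Psi_0(x)=\ee^{\ii P\cdot x}\psi(x)\,\xi$ be the undressed state. By
\eqref{schr}, the Fourier transform of $\mu|V|\Psi_0$ at $P+q$ equals
$(q^2+\eta)\hat\psi(q)\,\xi$. Using
$(\Psi-\Psi_0;|V|(\Psi-\Psi_0))\ge0$ and then Plancherel's theorem, we
obtain
\begin{align*}
\mu(\Psi;|V|\Psi)
&\ge2\operatorname{Re}(\Psi;\mu|V|\Psi_0)-(\Psi_0;\mu|V|\Psi_0)\\
&=\int(q^2+\eta)|\hat\psi(q)|^2
\big(2\operatorname{Re}(W_q\xi;\xi)-1\big)\dd q\\
&=S-\int(q^2+\eta)|\hat\psi(q)|^2\,\|W_q\xi-\xi\|^2\dd q .
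\end{align*}
By \eqref{overlap} and \eqref{schr}, the last integral is at most
\[
c\,t^2\|(p^2+\eta)\psi\|^2=c\,t^2\mu^2\|V\psi\|^2
\le c\,t^2\mu\|V\|_\infty S. \qedhere
\]
\end{proof}

We can now finish the proof of the theorem. Insert $\Psi$ into
\eqref{var}. Lemma~\ref{pot} and $\lambda\le\lambda_0$ give
\begin{equation}\label{one}
E(\alpha,\lambda V)\le\int|\hat\psi(q)|^2\,\E(P+q,W_q\xi)\dd q
-S\Big(\frac\lambda\mu-c\,t^2\lambda_0\|V\|_\infty\Big).
\end{equation}
The same inequality holds for $V\circ R^{-1}$ and $\psi\circ R^{-1}$,
with the same pair $(P,\xi)$. The rotation changes neither $S$ nor
$\|V\|_\infty$ nor, by \eqref{rot}, the left-hand side. After a change of
variables, its only effect is to replace $\E(P+q,W_q\xi)$ by
$\E(P+Rq,W_{Rq}\,\xi)$. We may therefore average \eqref{one} over $R$ and
apply \eqref{gain}. The coefficient of $q^2$ in \eqref{gain} is at least
$(1-\kappa)^2\ge0$, and $\|p\psi\|^2\le S$. Consequently
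\[
E(\alpha,\lambda V)\le\E(P,\xi)
+S\Big(1-\frac{4\as}{3\pi}\,t
+c\,\big(1+\lambda_0\|V\|_\infty\big)t^2-\frac\lambda\mu\Big).
\]
For
\[
t=\frac{2\as}{3(1+\alpha)(1+\lambda_0\|V\|_\infty)}
\]
the expression in large parentheses equals $1-g(\alpha)-\lambda/\mu$,
which is negative by the choice of $\mu$. Neither this number nor $S$
depends on $(P,\xi)$. Taking the infimum over admissible pairs and using
\eqref{Sigma}, we conclude that
\[
E(\alpha,\lambda V)\le E(\alpha,0)
-S\Big(\frac\lambda\mu-1+g(\alpha)\Big)<E(\alpha,0).
\]
This is \eqref{bind}, and Theorem~\ref{mth} follows. \qed

\end{document}
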